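# Explicit instability thresholds for frontal polymerization in thermosetting resins and composites

Claude

*Autonomous unpublished manuscript*

## Abstract

Frontal polymerization (FP) cures thermosets and their composites with a self-propagating reaction front, whose pulsations degrade the part. The onset of these pulsations has mostly been located by simulation or by formal asymptotics. We prove stability and instability criteria for the thermo-chemical model at finite activation energy. For any cure function, we give an explicit temperature sensitivity above which every steady front is unstable, whatever the heat loss. For strongly autocatalytic resins, we derive an exact limiting dispersion relation and prove that it governs the full model near the limit. With a power-law rate, the stable, pulsating and quenched regimes follow in closed form, and heat loss lowers the critical Zeldovich number from 7 to as little as $(5+\sqrt{17})/2$. With an Arrhenius rate and typical temperature rises, the adiabatic threshold lies between 6.3 and 7.7, below both the classical value 8.47 and the value 11.37 computed for dicyclopentadiene.

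## 1. Introduction

FP uses the heat of polymerization to cure a composite without an autoclave [1]. The front can, however, pulsate or spin, leaving patterns in the material [2, 3]. Goli, Peterson and Geubelle [4] simulated these instabilities in dicyclopentadiene (DCPD) and carbon/DCPD composites. They found onset in the neat resin at a Zeldovich number $Z=11.37$, observed that heat loss enlarges the unstable range, and attributed the stabilizing effect of the fibers to their conductivity.

The same equations describe gasless combustion, where pulsations were computed by Shkadinskii *et al.* [5]. Matkowsky and Sivashinsky [6] replaced the reaction zone by a point source and obtained the threshold $Z=4+2\sqrt5\approx8.47$. Narrow-zone approximations were later applied to FP with heat loss [7], most recently by Li and Cohen [8], who also included mechanical loading. Hopf and Bogdanov–Takens points of non-adiabatic combustion waves have been located numerically [9].

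Rigorous results are fewer. Ghazaryan *et al.* [10] reduced the nonlinear stability of gasless fronts to a condition on the eigenvalues. In [11], an Evans function for solid combustion was shown to have zeros with nonnegative real part in the limit of high activation energy. When the Arrhenius law is replaced by a step function, the dispersion relation is explicit [12] and a Hopf bifurcation has been proved [13].

The present work goes further in two directions. First, the limiting statement of [11] is replaced by an explicit threshold and a positive lower bound on the growth rate, for arbitrary cure kinetics and heat loss. Second, both sides of the stability boundary are established for strongly autocatalytic members of the kinetic family used in [4]. All results concern spectral stability, and no simulations are used.

Section 2 formulates the problem and identifies the role of the fibers. Section 3 treats general kinetics. Section 4 derives the thresholds and the design diagram for autocatalytic kinetics.

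## 2. Front Instabilities in Resins and Composites: Formulation

### 2.1. Thermo-Chemical Model

The model of [4] for the temperature $T$ and degree of cure $\hat\alpha$ is

$$
\bar\rho\bar C_pT_t=\bar\kappa T_{xx}+\bar\rho H_r(1-\phi)\hat\alpha_t-h_v(T-T_0),\qquad \hat\alpha_t=Ae^{-E/RT}\hat g(\hat\alpha),
$$

$$
\hat g(\hat\alpha)=\frac{(1-\hat\alpha)^n\hat\alpha^m}{1+e^{C(\hat\alpha-\alpha_c)}}. \tag{1}
$$

Here $\phi$ is the fiber volume fraction, $H_r$ the enthalpy of reaction and $h_v$ the volumetric loss coefficient. Bars denote homogenized properties. For DCPD, $n=1.7215$, $m=0.77$, $C=14.478$, $\alpha_c=0.405$, and the initial cure is $\alpha_0=0.01$.

Set $\Delta T=H_r(1-\phi)(1-\alpha_0)/\bar C_p$, $\theta=(T-T_0)/\Delta T$ and $\alpha=(\hat\alpha-\alpha_0)/(1-\alpha_0)$. Then

$$
\theta_t=D\theta_{xx}+\alpha_t-\beta\theta,\qquad \alpha_t=k(\theta)g(\alpha), \tag{2}
$$

with $D=\bar\kappa/\bar\rho\bar C_p$ and $\beta=h_v/\bar\rho\bar C_p$.

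We measure temperature sensitivity by $N(\theta)=\theta k'(\theta)/k(\theta)$ and write $N_0=\inf N$. For the Arrhenius law, $N=E(T-T_0)/RT^2$, so $N(1)$ is the Zeldovich number $Z$. We assume the following.

* The function $g$ is continuous on $[0,1]$ and positive on $[0,1)$, with $g(1)=0$.
* The rate $k$ is positive on $(0,1]$ with Lipschitz derivative, $N\ge2$, and $N$ is constant near $\theta=0$.

As usual, a steady front requires the rate to vanish at $T_0$. We therefore keep the Arrhenius law above some $\theta_i>0$ and continue it below by $k(\theta_i)(\theta/\theta_i)^{N(\theta_i)}$. This gives $N_0\ge\theta_iZ$.

Let $\tau(\alpha)=\int_0^\alpha d\alpha'/g(\alpha')$, and let $\mathcal A$ be its inverse, extended by 1 if necessary. The cure equation becomes $\alpha=\mathcal A(\Phi)$ with $\Phi_t=k(\theta)$.

### 2.2. Role of the Fibers

The standard substitution $x\to x/\sqrt D$ removes $D$ from (2). It also preserves a trigger that prescribes the end temperature for a given time. In an unbounded channel, conductivity therefore rescales speeds and wavelengths but has no effect on stability, amplitude or quenching.

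The stabilization reported in [4] must consequently come from the reduction of $\Delta T$. Indeed, $Z=E\Delta T/R(T_0+\Delta T)^2$ increases with $\Delta T$ when $\Delta T<T_0$. With the data of [4] at 14 °C, it falls from 11.37 at $\phi=0$ to 10.4 at $\phi=0.5$.

### 2.3. Steady Fronts and Dispersion Function

For a front of speed $V$, let $\xi=V(x+Vt)/D$, measure time in units of $\Lambda=D/V^2$, and put $H=\beta\Lambda$. Define

$$
d_0=\sqrt{1+4H},\qquad r=(1+d_0)/2 .
$$

A *steady front* is a bounded solution of

$$
\theta''-\theta'-H\theta+W=0,\qquad W=\alpha'=\Lambda k(\theta)g(\alpha),
$$

with $\alpha\to0$ and $e^{-r\xi}\theta\to1$ as $\xi\to-\infty$. It satisfies

$$
d_0\,\theta(\xi)=\int_\xi^\infty e^{r(\xi-\eta)}W\,d\eta+\int_{-\infty}^\xi e^{(1-r)(\xi-\eta)}W\,d\eta . \tag{3}
$$

Hence $0<\theta\le1/d_0$ and $\theta'\in L^1$. If $H>0$, then $\theta\in L^1$. If $H=0$, then $\theta$ and $\alpha$ increase to 1.

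Perturb $(\theta,\Phi)$ by $e^{\lambda t}(u,\Psi)$. With $\mathsf L=\lambda+d/d\xi$ and $a=g(\alpha)\Psi$, the linearized equations are

$$
\mathsf Lu-u''+Hu=\mathsf La,\qquad \mathsf L\Psi=\Lambda k'(\theta)u .
$$

For $\operatorname{Re}\lambda>0$, $\mathsf L$ is invertible on bounded functions, with $\mathsf L^{-1}f=\int_{-\infty}^\xi e^{-\lambda(\xi-\eta)}f\,d\eta$. Writing $u=\mathsf LY$ gives

$$
Y''-Y'-(\lambda+H)Y=-a,\qquad \mathsf L\Psi=\Lambda k'(\theta)\,\mathsf LY . \tag{4}
$$

Set

$$
d=\sqrt{d_0^2+4\lambda},\qquad \mu=(1+d)/2,\qquad s=\lambda+\mu ,
$$

and consider the solution $Y=e^{\mu\xi}y$ with $y(-\infty)=1$. Integration by parts gives $e^{-\mu\xi}a=\mathcal My$, where

$$
\mathcal My=\Lambda g(\alpha)\Big[k'(\theta)y-\int_{-\infty}^\xi e^{-s(\xi-\eta)}y(\eta)\,dk'(\theta(\eta))\Big].
$$

Variation of constants yields a Volterra equation for $y$, whose limit at $+\infty$ is the dispersion (Evans) function:

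$$
y(\xi)=1-\frac1d\int_{-\infty}^\xi\big(1-e^{-d(\xi-\eta)}\big)\mathcal My\,d\eta,\qquad
\mathcal E(\lambda)=1-\frac1d\int_{\mathbb R}\mathcal My\,d\eta . \tag{5}
$$

For $\operatorname{Re}\lambda>-1/8$ we have $\operatorname{Re}s>1/2$. Thus $|\mathcal My(\xi)|\le w(\xi)\sup_{\eta\le\xi}|y|$, with

$$
w=\Lambda g(\alpha)\Big[k'(\theta)+\int_{-\infty}^\xi e^{-(\xi-\eta)/2}\,|dk'(\theta(\eta))|\Big].
$$

The weight $w$ is integrable, since $k'=O(\theta)$ and $|dk'|=O(|\theta'|)\,d\eta$. When $H=0$, we also use $\Lambda g=W/k$ behind the front. Picard iteration then shows that $y$ and $\mathcal E$ are analytic in $\lambda$, and that

$$
|\mathcal E-1|\le\sup|y-1|\le e^{2\|w\|_1/|d|}-1 . \tag{6}
$$

**Proposition 1.** *For $\operatorname{Re}\lambda>0$, system (4) has a nonzero bounded solution if and only if $\mathcal E(\lambda)=0$. Moreover $\mathcal E(0)=0$, and $\mathcal E'(0)>0$ if $H=0$.*

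*Proof.* At both ends, the coefficient matrix of (4) tends to a matrix with eigenvalues $\mu$, $1-\mu$ and $-\lambda$, of which only the first has positive real part. Exponential dichotomies persist under perturbations that vanish at infinity [14]. So $Y$ spans the solutions bounded at $-\infty$, while those bounded at $+\infty$ form a plane and decay exponentially.

The functional $\lim_{\xi\to\infty}e^{-\mu\xi}Y$ vanishes on this plane. It is nonzero on the solution obtained by starting (5) at a large $\xi$, so its kernel is exactly the plane. This proves the first claim. At $\lambda=0$ the solution is $Y=\theta$, so $\mathcal E(0)=0$.

For $H=0$, put $\psi=\Psi/\Lambda k$ and $\chi=u-\theta'\psi$. From (4),

$$
(k\chi)'=(1+\lambda)k\chi+\lambda k\,(2\theta'\psi-\lambda Y).
$$

At $\lambda=0$ we have $\psi=1$ and $\chi=0$. Also $e^{-\mu\xi}\chi\to s\mathcal E$ as $\xi\to\infty$, locally uniformly in $\lambda$. Differentiating at $\lambda=0$ gives $k(1)\mathcal E'(0)=2\int ke^{-\xi}\theta'\,d\xi>0$. ∎

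We call a front *unstable* if $\mathcal E$ has a zero with $\operatorname{Re}\lambda>0$. We call it *stable* if the only zero in $\operatorname{Re}\lambda\ge0$ is a simple one at the origin. By Proposition 1, an adiabatic front can lose stability only at nonzero frequency (compare [10] for first-order kinetics).

## 3. Front Instabilities for General Cure Kinetics: Explicit Criterion

### 3.1. Analytical Result

Let $\Gamma(\alpha)=g(\alpha)\tau(\alpha)$. For $0<q<1$, define

$$
X(\alpha)=\frac{1-\alpha/q}{1-\alpha},\qquad K_1=\sup_{0<\alpha\le q}\frac{\alpha}{\Gamma(\alpha)},\qquad K_2=\sup_{0<\alpha\le q}\frac{\alpha X(\alpha)}{\Gamma(\alpha)} .
$$

Both constants are finite and are determined by an isothermal cure curve.

**Theorem 1.** *Suppose that, for some $q\in(0,1)$ and $\ell\ge2$,*

$$
N_0\ge K_1\frac{2-q}{1-q},\qquad
\frac{N_0\ell^2}{N_0+\ell^2-1}\ge\frac{2\ell-1}{q}\Big(1+\frac{2(\ell-1)K_2}{N_0}\Big). \tag{7}
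$$

*Then every steady front, for every $H\ge0$, has a real eigenvalue $\lambda\ge\ell(\ell-1)$.*

For any $g$, condition (7) holds at large $N_0$ with $\ell$ a small fixed multiple of $N_0$. Every cure function thus has a finite instability threshold that is uniform in the heat loss, and the growth rate is eventually at least a constant times $N_0^2V^2/D$.

### 3.2. Proof of Theorem 1

For suitable real $\lambda$, the feedback between temperature and cure is a positive operator. We construct a subsolution for it and apply a comparison argument of Collatz–Wielandt type.

**Step 1: the steady profile.** Put $P=\theta'/\theta$, $Q=r-P$ and $\omega=W/\theta$. From (3),

$$
\theta Q=\int_{-\infty}^\xi e^{(1-r)(\xi-\eta)}W\,d\eta\in(0,\alpha],\qquad Q'=\omega-Q(P+r-1). \tag{8}
$$

Both $Q$ and $\omega$ are $O(e^{r\xi})$ at $-\infty$. We claim that $Q$ increases until it reaches $rq$ at a finite point $\xi_1$, and that

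$$
\omega\ge N_0\frac{\Gamma(\alpha)}{\alpha}PQ,\qquad \alpha\le Q/r\qquad(\xi\le\xi_1). \tag{9}
$$

Let $(-\infty,\xi_1)$ be the maximal interval on which $Q'>0$, $Q<rq$ and $\alpha<q$. There $P$ is positive and decreasing, and $(\ln k)'=NP$. Hence

$$
\tau(\alpha)=\Lambda\int_{-\infty}^\xi k\,d\eta\le\frac{\Lambda k}{N_0P},\qquad\text{that is,}\qquad W\ge N_0P\,\Gamma(\alpha).
$$

Since $\theta Q\le\alpha$, the first part of (9) follows.

By (7), $(N_0/K_1-1)P\ge r$ on this interval. Together with (8), this gives $Q'\ge Q$ and $W\ge r\alpha$. Near $-\infty$ the same estimates hold up to factors $1+o(1)$ simply because $P\to r$, so the interval is nonempty.

Next, $f=d_0\theta Q-r\alpha$ satisfies

$$
f'=(r-1)(W-d_0\theta Q)\ge-(r-1)f,\qquad f(-\infty)=0 .
$$

Thus $f\ge0$, and $d_0\theta\le1$ gives $\alpha\le Q/r$. Finally, $Q'\ge Q$ forces $\xi_1$ to be finite. The bounds just obtained show that the interval can end only where $Q=rq$.

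**Step 2: positivity.** Let $\lambda_\ell$ be the value of $\lambda$ for which $d=r(2\ell-1)$. It increases with $r$, so $\lambda_\ell\ge\ell(\ell-1)$. Suppose that $\mathcal E$ has no zero in $[\lambda_\ell,\infty)$. By (6), it is positive there.

Let $G(\xi)=e^{\mu\xi}/d$ for $\xi<0$ and $G(\xi)=e^{(1-\mu)\xi}/d$ for $\xi>0$. Equation (5) reads $Y=\mathcal Ee^{\mu\xi}+G*a$, so

$$
u=s\mathcal Ee^{\mu\xi}+\mathcal Ku,\qquad \mathcal Ku=(\mathsf LG)*\big(\Lambda g\,\mathsf L^{-1}(k'u)\big). \tag{10}
$$

For $\lambda\ge\lambda_\ell$, both $s$ and $\lambda+1-\mu=[(d-1)^2-d_0^2+1]/4$ are positive. Hence $\mathsf LG>0$, and $\mathcal K$ preserves positivity.

The number $\inf_\xi e^{-\mu\xi}u=\inf_\xi(sy+y')$ is continuous in $\lambda$. It is positive for large $\lambda$, because $y\to1$ uniformly and $y'$ stays bounded. Whenever it is nonnegative, (10) shows that it is at least $s\mathcal E>0$. It therefore never vanishes on $[\lambda_\ell,\infty)$, and $u>0$ at $\lambda=\lambda_\ell$.

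**Step 3: a subsolution.** Fix $\lambda=\lambda_\ell$, and put $c=(2\ell-1)/q$ and $M=N_0\ell^2/(N_0+\ell^2-1)$. By (7), $c\le M\le\ell^2$. Define

$$
\bar Y=\exp\Big(\mu\xi-c\int_{-\infty}^\xi\bar Q\,d\eta\Big),\qquad \bar u=\mathsf L\bar Y,\qquad \bar a=(\lambda+H)\bar Y+\bar Y'-\bar Y'',
$$

where $\bar Q=Q$ for $\xi\le\xi_1$ and $\bar Q=rq$ afterwards.

Since $crq=d$, the function $\bar Y$ is a multiple of $e^{(1-\mu)\xi}$ beyond $\xi_1$. There $\bar a=0$ and $\bar u>0$. Moreover $\bar Y=G*\bar a$, because the difference solves the homogeneous equation and decays at both ends.

For $\xi<\xi_1$, we have $\bar a=c\,[Q(d-cQ)+Q']\,\bar Y$. Since $X$ is decreasing and at most 1, (8) and (9) give

$$
d-cQ=(2\ell-1)P\,X(Q/r)\le P\,[1+2(\ell-1)X(\alpha)],\qquad Q'\le\omega-PQ .
$$

Using (9) and then (7),

$$
\bar a\le c\,[\omega+2(\ell-1)X(\alpha)PQ]\,\bar Y\le c\Big(1+\frac{2(\ell-1)K_2}{N_0}\Big)\omega\bar Y\le M\omega\bar Y . \tag{11}
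$$

On the same interval, $\bar u=\bar s\bar Y$ with $\bar s=s-cQ$. The identity

$$
4(s-\ell^2r)=(r-1)\big[((2\ell-1)^2-4)r-1\big]\ge0
$$

and $c\le\ell^2$ give $\bar s\ge\ell^2P>0$. Consequently $N\bar s/((N-1)P+\bar s)\ge M$, and

$$
k'\bar u=N\bar s\,\frac{k\bar Y}{\theta}\ge M\big((N-1)P+\bar s\big)\frac{k\bar Y}{\theta}=M\,\mathsf L\Big(\frac{k\bar Y}{\theta}\Big).
$$

Applying $\Lambda g\,\mathsf L^{-1}$ and using (11), we obtain $\Lambda g\,\mathsf L^{-1}(k'\bar u)\ge\bar a$. This holds trivially beyond $\xi_1$. Thus $\mathcal K\bar u\ge(\mathsf LG)*\bar a=\bar u$.

**Step 4: comparison.** Let $c_*=\inf u/\bar u\ge0$. Since $0<\bar u\le se^{\mu\xi}$, equation (10) gives $u\ge(\mathcal E+c_*)\bar u$. As $\mathcal E>0$, this contradicts the definition of $c_*$. ∎

### 3.3. Application to Specific Resins

Substitution in (7) gives the following sufficient conditions.

| Cure function | $q$ | $K_1\le$ | $K_2\le$ | $\ell$ | Unstable if |
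|---|---|---|---|---|---|
| Nondecreasing on $[0,q]$ | 18/19 | 1 | 1 | 5/2 | $N_0\ge20$ |
| $g=1-\alpha$ | 6/7 | 3.1 | 4/3 | 3 | $N_0\ge28$ |
| DCPD function (1) | 3/5 | 10.2 | 3 | 5 | $N_0\ge85$ |

The first row follows from $\Gamma\ge\alpha$. In the second, $K_1=6/\ln7$. With $v=\alpha/(1-\alpha)$, the inequality $-\ln(1-\alpha)\ge2\alpha/(2-\alpha)$ gives $\alpha X/\Gamma\le(1+v/2)(1-v/6)\le4/3$.

For DCPD, $\hat g$ is log-concave, with $\hat g(0.23)<0.191$ and $0<(\ln\hat g)'(0.23)<0.05$. Hence $\hat g<0.2$. Since $\hat g(0.406)>0.1$, we have $\Gamma\ge\alpha/2$ for $\alpha\le0.4$.

For $\alpha\le0.6$, we have $-g'/g<17$, so $\Gamma'\ge1-17\Gamma$. It follows that $\Gamma\ge0.084$ on $[0.4,0.5]$ and $\Gamma\ge1/17$ on $[0.5,0.6]$. On these two intervals, $\alpha X\le2/9$ and $\alpha X\le1/6$, respectively. This proves the third row.

These bounds are conservative. Sharp thresholds are obtained next for a narrower class of kinetics.

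## 4. Front Instabilities for Autocatalytic Kinetics: Exact Thresholds

### 4.1. Dispersion Relation

A strongly autocatalytic resin stays almost uncured for an induction period and then converts rapidly. We describe this by single-peaked cure functions $g_j$ such that $\tau_j(\alpha)\to1$ for every $\alpha\in(0,1)$. The limit resembles the square-wave model of detonation theory [15]. The activation energy stays finite.

The family (1) has this property when $m\ge1$ and $\alpha_0\to0$. The integral of $1/\hat g$ then diverges at 0, so $\tau(\alpha)/\tau(1/2)\to1$, and the constant $\tau(1/2)$ can be absorbed into $k$.

Let $\theta_f=1/d_0$, which will be the limiting front temperature, and define

$$
\zeta=\frac sr-1,\qquad I(\zeta)=\frac1{k(\theta_f)}\int_0^{\theta_f}\Big(\frac\theta{\theta_f}\Big)^{\zeta}k(\theta)\frac{d\theta}\theta .
$$

**Theorem 2.** *Fix $k$ and $H\ge0$. For all large $j$, system (2) with $g=g_j$ has a steady front with loss parameter $H$, whose dispersion function converges locally uniformly in $\operatorname{Re}\lambda>-1/8$ to*

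$$
\mathcal E_\infty(\lambda)=1-\frac{s\,d_0}{r\,d}\big(1-\zeta I(\zeta)\big). \tag{12}
$$

*If $\mathcal E_\infty$ meets the definition of stability, or of instability, then so do these fronts for all large $j$.*

*Proof.* The functions $\mathcal A_j'$ are single-peaked probability densities that concentrate at 1. They therefore tend to zero uniformly outside any neighborhood of 1.

*Existence.* Extend $k$ by constants outside $[0,1]$. For given $\Lambda$, solve forward from $-\infty$:

$$
\theta=e^{r\xi}-\frac1{d_0}\int_{-\infty}^\xi\big(e^{r(\xi-\eta)}-e^{(1-r)(\xi-\eta)}\big)d\alpha(\eta),\qquad \alpha=\mathcal A_j(\Phi),\qquad \Phi=\Lambda\int_{-\infty}^\xi k(\theta)\,d\eta .
$$

Since $\mathcal A_j$ and $k$ are Lipschitz and $k'=O(\theta)$, the solution is unique and continuous in $\Lambda$. It is a steady front exactly when $J_j(\Lambda):=\int e^{-r\eta}d\alpha$ equals $d_0$.

Define $\xi_*(\Lambda)$ by $\Lambda\int_{-\infty}^{\xi_*}k(e^{r\eta})\,d\eta=1$, and fix a small $\delta>0$. Because $\theta\le e^{r\xi}$, the function $\Phi$ stays uniformly below 1 on $\xi\le\xi_*-\delta$. There $W=o(1)e^{2r\xi}$, so $e^{-r\xi}\theta\to1$ uniformly.

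The profiles are uniformly Lipschitz on compact sets. Hence $\Phi(\xi_*)\to1$, and $\Phi'$ has a positive lower bound near $\xi_*$, so $\alpha(\xi_*+\delta)\to1$.

Thus $W$ converges to a unit mass at $\xi_*$, and $J_j\to e^{-r\xi_*(\Lambda)}$ locally uniformly in $\Lambda$. This limit increases strictly from 0 to $\infty$. The intermediate value theorem gives fronts with $\Lambda_j\to\Lambda_\infty$, where

$$
e^{r\xi_*}=\theta_f,\qquad \Lambda_\infty k(\theta_f)I(0)=r . \tag{13}
$$

*Spectrum.* Near $\xi_*$, the weight $w_j$ is bounded by a constant times $W_j$. The same holds everywhere behind the front if $H=0$. Elsewhere, $w_j$ is the factor $g_j(\alpha)=\mathcal A_j'(\Phi)$, which tends to zero uniformly, times a function bounded in $L^1$. So $\|w_j\|_1$ is bounded and $w_j$ concentrates at $\xi_*$.

The kernel in (5) satisfies $|1-e^{-d(\xi-\eta)}|/|d|\le\xi-\eta$. Therefore $y_j=1+O(\delta)+o(1)$ on $\xi\le\xi_*+\delta$. Letting $j\to\infty$ and then $\delta\to0$, and undoing the integration by parts, gives

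$$
\int\mathcal M_jy_j\,d\eta\to\frac{s}{k(\theta_f)}\int_{-\infty}^0e^{s\eta}k'(\theta_fe^{r\eta})\,d\eta=\frac{s\,d_0}{r}\,(1-\zeta I).
$$

This proves (12). By (6), the convergence is locally uniform, and all zeros lie in a bounded set independent of $j$. Hurwitz's theorem gives the last assertion. In the stable case, the single zero near the origin is the origin itself, by Proposition 1. ∎

Put $\mathcal N=1/I-\zeta$. Using $s-r=(d-d_0)(d+d_0+2)/4$, we can factor (12) as

$$
\mathcal E_\infty=\frac{I\,(d-d_0)}{4rd}\,B(d;\mathcal N),\qquad B(d;\mathcal N)=d(d+d_0+2)-\mathcal N\,(d_0d+d_0^2-2). \tag{14}
$$

In the cases below, $I\neq0$ for $\operatorname{Re}\lambda\ge0$. Stability then means that $B$ has no zero in $\Sigma=\{\operatorname{Re}d>0,\ \operatorname{Re}d^2\ge d_0^2\}$.

### 4.2. Design Space and Effect of Heat Loss

We first take $k=k_1\theta^Z$, the power law that matches the Arrhenius rate and its slope at $\theta=1$. Then $I=1/(Z+\zeta)$ and $\mathcal N=Z$.

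**Theorem 3.** *Let*

$$
Z_H=4\theta_f^2+4\theta_f-1,\qquad Z_Q=\frac1{1-\theta_f}.
$$

*The limiting front is stable if $Z<\min(Z_H,Z_Q)$ and unstable if $Z>\min(Z_H,Z_Q)$. When $Z=Z_H<Z_Q$, it has eigenvalues $\pm i\Omega$, with $\Omega=\frac14\sqrt{Z^2(2-d_0^2)^2-d_0^4}>0$.*

*Proof.* Here $B=d^2-[(Z-1)d_0-2]\,d+Z(2-d_0^2)$. Denoting its roots by $d_\pm$, we have

$$
B(d_0)=2d_0(d_0+1)(1-Z/Z_Q),\qquad d_+^2+d_-^2-2d_0^2=(Z-1)d_0^2\,(Z-Z_H). \tag{15}
$$

If $Z>Z_Q$, then $B(d_0)<0$, so there is a real root above $d_0$.

If $Z<Z_Q$, the roots are either conjugate or real and on the same side of $d_0$. Thus both lie in $\Sigma$ or neither does. When also $Z<Z_H$, (15) excludes the first possibility.

It remains to treat $Z_H\le Z\le Z_Q$ with $Z_H<Z_Q$. The latter inequality is equivalent to $(2\theta_f-1)(2\theta_f^2+\theta_f-2)>0$, and $Z_Q\ge Z\ge2$ gives $\theta_f\ge1/2$. Hence $\theta_f>(\sqrt{17}-1)/4$ and $Z>(5+\sqrt{17})/2$. The sum and product of the roots are then positive, so both roots have positive real part.

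If $Z>Z_H$, (15) places a root in the interior of $\Sigma$. If $Z=Z_H$, the roots must be nonreal, with $\operatorname{Re}d^2=d_0^2$ and $|d|^2=Z(2-d_0^2)$. This gives $\Omega$. ∎

Without heat loss, the threshold is $Z=7$ and $\Omega=\sqrt3$. In this case the threshold coincides with the one found for step kinetics in [12, 13], whose critical parameter 6 corresponds to $Z-1$.

Equation (13), with $H=r(r-1)$, converts these results to process variables:

$$
V^2=\frac{2Dk_1\theta_f^{Z+1}}{Z(1+\theta_f)},\qquad \beta(\theta_f)=\frac{k_1}{2Z}(1-\theta_f)\,\theta_f^{Z-1}.
$$

Here $1/k_1$ is the induction time at the adiabatic temperature. Define

$$
\beta_Q=\beta\Big(1-\frac1Z\Big),\qquad \beta_H=\beta\Big(\frac{\sqrt{Z+2}-1}{2}\Big).
$$

The value $\beta_Q$ is the maximum of $\beta(\theta_f)$. For $0<\beta<\beta_Q$ there are two limiting fronts, and the cooler one is always unstable. The hotter one behaves as follows.

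| Zeldovich number | Stable | Unstable | Quenched (no steady front) |
|---|---|---|---|
| $2\le Z\le(5+\sqrt{17})/2$ | $\beta<\beta_Q$ | never | $\beta>\beta_Q$ |
| $(5+\sqrt{17})/2<Z<7$ | $\beta<\beta_H$ | $\beta_H<\beta<\beta_Q$ | $\beta>\beta_Q$ |
| $Z>7$ | never | $\beta<\beta_Q$ | $\beta>\beta_Q$ |

This is a closed-form design diagram in $(T_0,\phi,h_v)$, which enter through $Z$, $k_1$ and $\beta$. It proves, for this class of resins, that heat loss enlarges the unstable range. At onset, the pulsations have spatial period $2\pi D/(V\Omega)$.

### 4.3. Results for the Arrhenius Rate

The Arrhenius sensitivity $N$ is nondecreasing as long as $T\le2T_0$. This lets us bound the departure from the power law at all frequencies at once.

**Theorem 4.** *Let $N$ be nondecreasing on $(0,\theta_f]$, and put $Z_f=N(\theta_f)$ and $b=Z_f-1/I(0)$.*

1. *If $|B(d;Z_f)|>b\,|d_0d+d_0^2-2|$ on $\partial\Sigma$, the limiting front has the stability type given by Theorem 3 with $Z=Z_f$.*
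2. *For $H=0$, it is stable if $Z<7-\sqrt2\,b$ and unstable if $Z>7+\sqrt2\,b$.*
3. *For $H=0$ and the Arrhenius law with $\theta_i=1/2$ and $2T_0/3\le\Delta T\le T_0$, it is stable if $3\le Z\le6.3$ and unstable if $Z\ge7.7$.*

*Proof.* (1) For $\operatorname{Re}\lambda\ge0$ we have $\operatorname{Re}\zeta\ge0$. Fix such a $\zeta$, regard $I$ as a function of its upper limit $\theta$, and let a dot denote $d/d\ln\theta$. Then $\dot I=1-(N+\zeta)I$, so

$$
\dot{\mathcal N}=(\mathcal N+\zeta)(N-\mathcal N),
$$

with $\mathcal N=N$ for small $\theta$. The quantities $e=|\mathcal N-N|$ and $b=N-1/I(0)$ both start from zero and satisfy

$$
\dot e\le\dot N-(N-e)e,\qquad \dot b=\dot N-(N-b)b . \tag{16}
$$

Hence $e\le b$. In particular $\mathcal N$ stays finite, so $I\neq0$. Rouché's theorem applied to (14) gives the claim, since the required inequality is automatic for large $|d|$.

(2) For $d_0=1$ we have $B(1;Z)=4$. Elsewhere the condition reads $|F-Z|>b$, where $F=d(d+3)/(d-1)$. On $\partial\Sigma$, write $d=\sigma\pm i\sqrt{\sigma^2-1}$ with $\sigma>1$. Then

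$$
\operatorname{Re}F-7=\frac{(\sigma-1)(\sigma-2)}{\sigma},\qquad |\operatorname{Im}F|=\Big(\frac{\sigma+1}{\sigma-1}\Big)^{3/2}|\operatorname{Re}F-7| .
$$

Thus $|\operatorname{Im}F|\ge|\operatorname{Re}F-7|$, which implies $|F-Z|\ge|Z-7|/\sqrt2$.

(3) Let $\epsilon=2T_0/T-1$. On $1/2\le\theta\le1$ we have $0\le\epsilon\le1/2$, with $\epsilon\le1/5$ at $\theta=1$. Moreover,

$$
\dot N=\epsilon N,\qquad \dot\epsilon=-\tfrac12(1-\epsilon^2),\qquad N=\frac{E}{4RT_0}(1-\epsilon^2)\ge\tfrac34Z .
$$

If $Z\ge5$, then $N/4\ge15/16\ge(\epsilon+\frac14)^2+\frac12(1-\epsilon^2)$. So $\epsilon+\frac14$ is a supersolution of (16), which gives $b\le0.45$ and $\sqrt2\,b<0.7$.

If $3\le Z\le5$, then $1/I(0)\ge N_0$ gives $b\le Z/4$, so $\sqrt2\,b<2\le7-Z$. Part (2) completes the proof. ∎

The range of $\Delta T/T_0$ in part (3) contains that of neat DCPD between 0 and 30 °C. By Theorem 2, the family (1) includes resins whose adiabatic fronts are unstable at $Z=7.7$. Neither $Z\le11.37$ nor $Z<8.47$ can therefore serve as a stability guarantee across resins.

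### 4.4. Wide Specimens

A transverse wavenumber $\nu>0$ replaces $H$ by $H+\nu^2$ in (4) and leaves the steady profile unchanged. For the adiabatic power law, the zeros of (12) satisfy

$$
s=\frac{(d+1)^2}{4}-\nu^2=\frac{(Z-1)d}{Z-d},\qquad \lambda=s-\frac{d+1}2 .
$$

Let $Z<9$. A real root with $\lambda\ge0$ would require $1<d<Z$ and $4\nu^2=-(d-1)B(d;Z)/(Z-d)$. This is impossible, because $B>0$ on the real line.

For nonreal $d$ with real part $\sigma$, the imaginary parts give $|Z-d|^2=2Z(Z-1)/(\sigma+1)$. The real parts then give

$$
\operatorname{Re}\lambda=\tfrac12(\sigma+1)(Z-1-\sigma)-(Z-1)\le\tfrac18Z^2-Z+1 .
$$

For $2<Z<9$, equality is attained at $\sigma=Z/2-1$ and $\nu=1/2$. In a wide specimen, the limiting front thus first becomes unstable at $Z=4+2\sqrt2\approx6.83$, slightly before planar pulsations appear.

## 5. Conclusion

We have obtained rigorous criteria for FP-driven instabilities at finite activation energy. For any cure function, condition (7) guarantees that every steady front is unstable, independently of the heat loss. For strongly autocatalytic resins, an exact dispersion relation determines both stability and instability. It yields a closed-form design diagram for power-law rates and confines the adiabatic Arrhenius threshold to $6.3\le Z\le7.7$ at typical temperature rises. Within the homogenized model, fibers affect stability by diluting the heat release and changing the heat capacity, while their conductivity only sets the length scale.

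The results have limits. The sharp thresholds do not cover the DCPD fit, whose exponent is $m=0.77$. For that cure function we prove only the conservative bound $N_0\ge85$, so the value 11.37 remains a numerical finding. Theorem 2 does not quantify how small $\alpha_0$ must be, and the amplitude and chaotic dynamics of developed pulsations lie outside a spectral analysis.
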